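\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Normality of closures of $B$-conjugacy classes of height $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M27, 14M15. Secondary: 17B08, 13A35.}

\begin{abstract}
We give a short proof that, for a simply laced group, every Borel orbit of nilpotent elements of height $2$ has a normal closure in the Lie algebra, with a rational resolution. Bender and Perrin obtained this away from the adjoint orbits contained in the closure, and everywhere in type $A$ and in rank $2$. One explicit Frobenius splitting gives both of their theorems and removes these restrictions.
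\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\kk$ of characteristic $p\geq0$. Let $\g$ be its Lie algebra and $B$ a Borel subgroup. A nilpotent element $x\in\g$ has degree $2$ for the grading of $\g$ given by an $\mathfrak{sl}_2$-triple, or by an associated cocharacter, and the top degree of this grading is the height of $x$. In good characteristic the spherical nilpotent orbits are those of height at most $3$ \cite{Pan,FR}. We shall only use the following property, which makes sense for every $p$.

\begin{defn}
An element $x\in\g$ has \emph{height at most $2$} if $x\in\g(2)$ for a grading $\g=\g(-2)\oplus\cdots\oplus\g(2)$ defined by a cocharacter of the adjoint group.
\end{defn}

A \emph{rational resolution} is a proper birational morphism $f:Z\to Y$ with $Z$ smooth, $f_*\cO_Z=\cO_Y$, and $R^if_*\cO_Z=R^if_*\omega_Z=0$ for $i>0$.

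Bender and Perrin \cite{BP} proved two theorems for $G$ simply laced and $x$ of height $2$. The first assumes that $p$ is zero or large. It says that $\overline{B\cdot x}$ is homeomorphic to its normalisation, and is normal with a rational resolution once the $G$-orbits contained in it are removed. The second assumes $p\neq2$. It says that nothing has to be removed if $x$ has rank $2$ in each simple factor of type $D$ or $E$. They expected normality to hold everywhere in all cases. The following statement contains both theorems and confirms this.

\begin{thm}\label{main}
Let $G$ be simply laced. Assume that $p\neq2$ or that all simple factors are of type $A$, and that $p$ does not divide the order of the fundamental group of $[G,G]$. If $x\in\g$ has height at most $2$, then the closure of $B\cdot x$ in $\g$ is normal and has a rational resolution.
\end{thm}

The condition on the fundamental group is empty for $p$ zero or large, for $\mathrm{GL}_n$, for simply connected groups, and for $\mathrm{SO}_{2n}$ with $p\ne2$. It is not written in \cite{BP}, but it is needed there too. Indeed, for $p=3$ the cone of matrices of rank at most $1$ in $\mathfrak{sl}_3$ maps finitely and birationally onto a $B$-orbit closure in $\mathfrak{pgl}_3$. The differential at $0$ kills the identity matrix, so this image is not normal.

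Here is the plan. A computation with orthogonal roots writes $\overline{B\cdot x}$ as $P_1\cdots P_m\cdot\fa$, with $P_j$ minimal parabolic subgroups and $\fa$ a $B$-stable subspace of $\g$. So $\overline{B\cdot x}$ is the image of a vector bundle $Z$ over a Bott--Samelson variety. The new point is that $Z$ is Frobenius split by an obvious product: the equations of the boundary divisors, linear coordinates, and a section of a line bundle $\cL(\mu)$. The weight $\mu$ is dominant except for two families, where we write down a substitute. The splitting shows that every function on $Z$ comes from $\g$, and the theorem follows.

This one argument replaces three inputs of \cite{BP}: Ressayre's theory of spaces of minimal rank \cite{Res}, Brion's theorem on multiplicity-free subvarieties \cite{Bri}, and the canonical splittings taken from \cite{HT1,KLS}. As in \cite{BP}, we use that the $G$-orbit closure is normal. We recall a proof of this which covers the small primes.

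Several ingredients are not ours. The variety $Z$ and the connectedness of its fibres over $\g$ are from \cite{BP}. Orthogonal representatives of $B$-orbits were given in characteristic $0$ by Panyushev \cite{Pan2} for abelian ideals, and by Gandini, M\"oseneder Frajria and Papi \cite{GMP} in height $2$. We reprove what we need of these. The splitting is modelled on that of Mehta and Ramanathan \cite{MR}, and deducing normality from a splitting and connected fibres is an idea of Mehta and Srinivas \cite{MS}. He and Thomsen \cite{HT2} use a similar dominance condition for orbit closures in flag varieties. See also Jacques \cite{Jac} for the orbit closures of the centraliser of a square-zero element.

\section{Nilpotent elements of height $2$}

This section describes the $B$-orbits and the way minimal parabolic subgroups move them.

\subsection{Reduction to simple groups}

By the assumption on $p$, the Lie algebra of the simply connected cover of $[G,G]$ embeds in $\g$. It contains $x$, which is a sum of root vectors. The closure of $B\cdot x$ is then a product over the simple factors, and both conclusions of Theorem \ref{main} pass to products. So let $G$ be simple and simply connected from now on.

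Write $B=TU$, and let $\Phi\supset\Phi^+$ and $W$ be the roots, the positive roots and the Weyl group. Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are numbered as in \cite{Bou}, and $\rho=\sum\varpi_i$. Roots have square length $2$ and are identified with coroots. We call $\ell(\vp)=(\rho,\vp)$ the \emph{level} of $\vp$.

A sum $\vp+\nu$ of two roots is a root exactly when $(\vp,\nu)=-1$. The root subgroups $U_\nu=u_\nu(\kk)$ act on a Chevalley basis by
\begin{equation}\label{act}
u_\nu(c)\cdot e_\vp=
\begin{cases}
e_\vp\pm c\,e_{\vp+\nu}&\text{if }(\vp,\nu)=-1,\\
e_\vp&\text{if }(\vp,\nu)\geq0.
\end{cases}
\end{equation}
The coefficient of $e_\vp$ in $y\in\g$ is denoted by $y_\vp$.

\subsection{Orthogonal representatives}

\begin{defn}
A set $S$ of pairwise orthogonal roots is \emph{admissible} if each root is orthogonal to all but at most two elements of $S$. We put
$$e_S=\sum_{\beta\in S}e_\beta,\qquad h_S=\sum_{\beta\in S}\beta,\qquad \sigma_S=\prod_{\beta\in S}s_\beta,\qquad Y_S=\overline{B\cdot e_S}.$$
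\end{defn}

We have $|(h_S,\vp)|\leq2$ for every root $\vp$. The torus $T$ rescales the summands of $e_S$ independently, so $Bw\cdot e_S=B\cdot e_{wS}$ for $w\in W$.

\begin{lemma}\label{orth}
If $x$ has height at most $2$, then every element of $\overline{G\cdot x}$ is $G$-conjugate to some $e_S$ with $S$ admissible.
\end{lemma}

\begin{proof}
After conjugation, the grading is given by a linear form $\chi$ with $|\chi|\leq2$ on $\Phi$. Since $\g(2)$ is stable under a parabolic subgroup, $G\cdot\g(2)$ is closed. It is therefore enough to treat elements of $\g(2)$. Note that two roots of degree $2$ have a nonnegative scalar product.

Suppose that our element has been brought to the form $e_S+y$, where $S$ consists of orthogonal roots of degree $2$, and $y$ is supported on the set $\Psi$ of roots of degree $2$ orthogonal to $S$. We start with $S=\emptyset$. If $y\neq0$, choose $\beta$ with $y_\beta\neq0$. Let $\vp\in\Psi$ satisfy $(\vp,\beta)=1$. By \eqref{act}, the group $U_{\vp-\beta}$ fixes $e_S$ and keeps $y$ supported on $\Psi$. It changes $y_\vp$ arbitrarily, and the other coefficients that it changes belong to roots orthogonal to $\beta$. We can thus cancel all these $y_\vp$, rescale by $T$, and add $\beta$ to $S$. In the end $y=0$.

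Suppose that a root $\vp$ is orthogonal to none of three elements $\beta_1,\beta_2,\beta_3$ of $S$. Applying some of the $s_{\beta_i}$, we may assume $(\vp,\beta_i)=1$ for all $i$. Then $\vp-\beta_1-\beta_2-\beta_3$ is a root of degree at most $-4$, which is absurd.
\end{proof}

\subsection{Minimal parabolic subgroups}

Let $S$ be admissible and let $\alpha$ be a simple root, with reflection $s$ and minimal parabolic subgroup $P$. We define a sign $\epsilon$. If $(\alpha,\beta)\leq0$ for all $\beta\in S$, put $\epsilon=-$. Failing this, if $(\alpha,\beta)\geq0$ for all $\beta\in S$, put $\epsilon=+$. In the remaining case there are $\beta,\gamma\in S$ with
\begin{equation}\label{mixed}
(\alpha,\beta)=-1,\qquad(\alpha,\gamma)=1,\qquad\sigma_S\alpha=\alpha+\beta-\gamma,
\end{equation}
and $\epsilon$ is the sign of the root $\sigma_S\alpha$.

\begin{lemma}\label{stab}
The element $e_S$ is fixed by an additive one-parameter subgroup $v$ of $P$ with $v(c)\in u_{\epsilon\alpha}(c)R_u(P)$.
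\end{lemma}

\begin{proof}
In the first two cases take $v=u_{\epsilon\alpha}$. In the last one, $\alpha'=\sigma_S\alpha$ is orthogonal to $\alpha$. By \eqref{act}, the groups $U_\alpha$ and $U_{\alpha'}$ both translate $e_S$ by multiples of $e_{\beta+\alpha}$, a vector which they fix. The same holds for $U_{-\alpha}$, $U_{-\alpha'}$ and $e_{\gamma-\alpha}$. So $v(c)=u_{\epsilon\alpha}(c)u_{\epsilon\alpha'}(\pm c)$ fixes $e_S$ for a suitable sign, and its second factor lies in $R_u(P)$.
\end{proof}

\begin{cor}\label{move}
The following hold.
\begin{enumerate}
\item If $\epsilon=-$, then $Y_S=P\cdot Y_S=P\cdot Y_{sS}$.
\item If $\epsilon=+$, then $BsB\cdot e_S=B\cdot e_{sS}$ and $P\cdot Y_S=Y_{sS}$.
\item The orbit $G\cdot e_S$ is the union of the $B\cdot e_{wS}$ for $w\in W$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $P/B$ is complete, $P\cdot Y_S=\overline{P\cdot e_S}=P\cdot Y_{sS}$. If $\epsilon=-$, then $P$ is the union of $Bs$ and the dense set $Bv(\kk)$. If $\epsilon=+$, it is the union of $B$ and the dense set $BsB=Bsv(\kk)$. This gives (1), (2), and $P\cdot e_S=B\cdot e_S\cup B\cdot e_{sS}$. Hence the union in (3) is stable under every minimal parabolic subgroup, and so under $G$.
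\end{proof}

\section{Minimal $B$-orbits}

We now descend from an arbitrary $B$-orbit closure to a linear one, and compute the weight which governs the splitting.

\subsection{Minimal sets}

\begin{defn}
An admissible set $S$ is \emph{minimal} if $h_S$ is dominant and $\sigma_S$ preserves the set of positive roots orthogonal to $h_S$.
\end{defn}

\begin{prop}\label{descent}
If $x$ has height at most $2$, then $\overline{B\cdot x}=P_1\cdots P_m\cdot Y_S$ for some minimal set $S$ and some minimal parabolic subgroups $P_j\supset B$.
\end{prop}

\begin{proof}
By Lemma \ref{orth} and Corollary \ref{move}(3), there is such an expression with $S$ admissible and $m=0$. Among all expressions with $S$ admissible, maximise $\ell(h_S)$, and then minimise $\sum_{\beta\in S}\ell(\beta)^2$. By Corollary \ref{move}(1), we may replace $S$ by $s_\alpha S$ whenever the simple root $\alpha$ has sign $-$.

If $(h_S,\alpha)<0$, the sign is $-$ and the replacement increases $\ell(h_S)$. So $h_S$ is dominant. If $(h_S,\alpha)=0$ and $\sigma_S\alpha<0$, we are in the case \eqref{mixed} with sign $-$. The replacement turns $\beta,\gamma$ into $\beta+\alpha,\gamma-\alpha$. It fixes $h_S$ and changes the sum of squares by $2(\ell(\beta)-\ell(\gamma)+1)=2\ell(\sigma_S\alpha)<0$. So $\sigma_S\alpha>0$ for all simple roots $\alpha$ orthogonal to $h_S$. This suffices, as $h_S$ is dominant and $\sigma_Sh_S=-h_S$.
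\end{proof}

\subsection{Linear orbit closures}

Fix a minimal set $S$, and write $e,h,\sigma$ for $e_S,h_S,\sigma_S$. From now on $\Phi(i)$ and $\g(i)$ refer to the grading by $h$. Put
$$A'=\Phi\cap(S+\Phi^+),\qquad A=S\cup A',\qquad \mu=\rho-\sum_{\vp\in A'}\vp,$$
and let $\fa'\subset\fa$ be spanned by the $e_\vp$ with $\vp$ in $A'$ and in $A$ respectively.

Since $h$ is dominant and $2$ is the top degree, $A\subset\Phi(2)\subset\Phi^+$. If $\vp=\beta+\nu\in A'$, then $\nu\in\Phi(0)$ and $(\nu,\beta)=-1$, so $(\nu,\gamma)=1$ for exactly one $\gamma\in S$. By minimality we obtain two expressions
\begin{equation}\label{two}
\vp=\beta+\nu=\gamma+\sigma\nu\qquad\text{with }\nu>0\text{ and }\sigma\nu>0.
\end{equation}
In particular $(\vp,\beta)=(\vp,\gamma)=1$ and $\vp\notin S$.

\begin{prop}\label{linear}
The spaces $\fa$ and $\fa'$ are $B$-stable, and $U$ acts trivially on $\fa/\fa'$. Moreover:
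\begin{enumerate}
\item $B\cdot e=\{y\in\fa\mid y_\beta\neq0\text{ for all }\beta\in S\}$, so that $Y_S=\fa$;
\item $(\mu,\alpha)\geq0$ for every simple root $\alpha$ with $(h,\alpha)\neq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\vp\in A'$ be written as in \eqref{two}, and let $\alpha$ be simple.

Suppose $(\vp,\alpha)=-1$. As $(h,\alpha)\geq0$, the numbers $(\beta,\alpha)$ and $(\gamma,\alpha)$ are not both negative, say $(\beta,\alpha)\geq0$. Then $(\vp+\alpha,\beta)\geq1$, so $\nu+\alpha$ is a positive root and $\vp+\alpha\in A'$. The simple root subgroups generate $U$, so the first sentence of the proposition follows.

Thus $U\cdot e\subset e+\fa'$. This orbit is open in $e+\fa'$, because $[e_\nu,e]=\pm e_\vp$ in \eqref{two}. It is closed, being an orbit of a unipotent group in an affine variety. This proves (1).

Suppose now $(\vp,\alpha)>0$ and $(h,\alpha)\neq2$. Since $\vp$ is not simple, $(\vp,\alpha)=1$. The numbers $(\beta,\alpha)$ and $(\gamma,\alpha)$ are not both positive, say $(\beta,\alpha)\leq0$. Then $(\vp-\alpha,\beta)\geq1$, so $\nu-\alpha$ is zero or a root, which must be positive. Hence $\vp-\alpha\in A$.

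In $\sum_{\vp\in A'}(\vp,\alpha)$, the terms with $s_\alpha\vp\in A'$ add up to zero. By the above, any other term equals $1$ and has $\vp-\alpha\in S$ with $(\vp-\alpha,\alpha)=-1$. As $(h,\alpha)\geq0$, there is at most one such term. This proves (2).
\end{proof}

\begin{cor}\label{except}
The weight $\mu$ is dominant, except possibly in two cases:
\begin{itemize}
\item[(D)] $G$ is of type $D_n$, $S=\{\eps_1\pm\eps_n\}$ and $A'=\{\eps_1+\eps_j\mid 1<j<n\}$;
\item[(E)] $G$ is of type $E_7$, $h=2\varpi_7$ and $A'=\{\vp\in\Phi(2)\mid\ell(\vp)>9\}$.
\end{itemize}
\end{cor}

\begin{proof}
We may assume $(h,\alpha_i)=2$ for some $i$. Pairing with the highest root shows that $h=2\varpi_i$ with $\varpi_i$ minuscule.

The map $\sigma$ permutes the simple roots of $\Phi(0)$, so it preserves levels on $\Phi(0)$. If $\nu\in\Phi(0)$ has $(\nu,\beta)=-1$ and $(\nu,\gamma)=1$ with $\beta,\gamma\in S$, then $\sigma\nu-\nu=\beta-\gamma$ gives $\ell(\beta)=\ell(\gamma)$. The sum of the elements of $S$ of a given level is therefore orthogonal to $\Phi(0)$, hence proportional to $h$. So all elements of $S$ have the same level $c=2\ell(h)/(h,h)$. Every root in $\Phi(2)\setminus S$ differs from an element of $S$ by a root, so $A'=\{\vp\in\Phi(2)\mid\ell(\vp)>c\}$.

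Since $-h\in Wh$, there are four possibilities up to diagram automorphisms. The pairs $(D_n,\varpi_1)$ and $(E_7,\varpi_7)$ have $c=n-1$ and $c=9$, and give (D) and (E). For $(A_{2n-1},\varpi_n)$, the set $A'=\{\eps_a-\eps_b\mid b-a>n\}$ is orthogonal to $\alpha_n$. For $(D_{2n},\varpi_{2n})$, we get $A'=\{\eps_a+\eps_b\mid a<b,\ a+b\leq2n\}$, in which only $\eps_1+\eps_{2n-1}$ is not orthogonal to $\alpha_{2n}$. In these last two cases $(\mu,\alpha_i)\geq0$.
\end{proof}

\subsection{Bott--Samelson bundles}

Put $X=G\cdot\fa=\overline{G\cdot e}$. To any word $\mathbf w=(P_1,\ldots,P_m)$ in the minimal parabolic subgroups we attach the projective morphism
$$f:Z_{\mathbf w}=P_1\times^B\cdots\times^BP_m\times^B\fa\to X,\qquad[g_1,\ldots,g_m,y]\mapsto g_1\cdots g_m\cdot y.$$
The variety $Z_{\mathbf w}$ is a vector bundle over the Bott--Samelson variety $\Sigma_{\mathbf w}$ of the word. The conditions $g_j\in B$ define smooth transversal divisors $D_1,\ldots,D_m$, whose intersections are the varieties attached to the subwords.

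\begin{lemma}\label{conn}
The nonempty fibres of $f$ are connected.
\end{lemma}

\begin{proof}
Proper surjections with connected fibres are stable under composition. So it is enough to consider $P\times^BY\to P\cdot Y$, with $P$ minimal and $Y\subset X$ closed and $B$-stable. The fibre over $y$ is a closed subset of $P/B\simeq\mathbb P^1$, stable under the stabiliser of $y$ in $P$. By Lemma \ref{orth} and Corollary \ref{move}(3), we may take $y=e_{S'}$ with $S'$ admissible. The subgroup of Lemma \ref{stab} has two orbits on $\mathbb P^1$, a point and its complement. The fibre is therefore a point or $\mathbb P^1$.
\end{proof}

\subsection{The $G$-orbit closure}

The normality of $X$ is known in characteristic $0$ \cite{Hes} and for classical groups \cite{Don,XS}. To include small primes in type $E$, we derive it from the affine Grassmannian, following an idea of Lusztig \cite{Lus} and of Achar and Henderson \cite{AH}.

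\begin{prop}\label{Gorbit}
The variety $X$ is normal, and $\dim X=\dim([\g,e]+\fa)$.
\end{prop}

\begin{proof}
The space $[\g,e]+\fa$ is tangent to $G\cdot e$, and $X\subset G\cdot\g(2)$. Hence
$$\dim([\g,e]+\fa)\leq\dim X\leq\dim\g(1)+2\dim\g(2)=(2\rho,h).$$
For $i=1,2$ and $\vp\in\Phi(-i)$ we have $(\ad e)^ie_\vp=\pm i!\,e_{\sigma\vp}$. If $p\neq2$, it follows that $[\g,e]$ contains $\g(1)$, $\g(2)$ and a copy of $\g(-2)$ inside $\g(0)$, so equality holds throughout. For $G=\SL_n$ equality holds for all $p$, since $[\g,e]+\fa$ contains $[\mathfrak{gl}_n,e]$, of dimension $2|S|(n-|S|)=(2\rho,h)$.

Let $V$ be the standard module in types $A$ and $D$, a minuscule module in type $E_6$, and the adjoint module in types $E_7$ and $E_8$. The image $H$ of $G$ in $\mathrm{GL}(V)$ has Lie algebra $\g$, and $p$ does not divide the order of its fundamental group. Consider the affine Grassmannian $H((t))/H[[t]]$. The closure $\Gamma$ of the $H[[t]]$-orbit of $t^h$ is normal by \cite{Fal} and \cite[Theorem 0.3]{PR}. It has dimension $(2\rho,h)$, and the kernel $\Omega$ of $H[t^{-1}]\to H$ is an open subset of the Grassmannian \cite[\S\S2.1, 2.3]{Zhu}.

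The weights $\lambda$ of $V$ satisfy $|(\lambda,h)|\leq2$. This is clear for the adjoint module. In the other cases $\lambda$ is minuscule with $(\lambda,\lambda)<3/2$, so it is orthogonal to all but at most two elements of $S$. Therefore the equivariant closed immersion
$$\iota:X\to\mathrm{End}(V)[t^{-1}],\qquad y\mapsto1+t^{-1}y+t^{-2}y^2/2$$
(without the last term in type $A$) sends $e$ to $\prod_{\beta\in S}u_\beta(t^{-1})$. This element lies in $\Omega$. It also lies in $H[[t]]\,t^hH[[t]]$, as one sees in the commuting copies of $\SL_2$ attached to $S$. So $\iota(X)$ is closed in the irreducible variety $\Gamma\cap\Omega$, and equals it by dimension.
\end{proof}

\section{Frobenius splitting}

Assume $p>0$. The aim of this section is to split all the varieties $Z_{\mathbf w}$ by one formula.

\subsection{Semi-invariant functions}

Say that a regular function $F$ on $G\times\fa$ has \emph{twist} $\lambda$ if $F(gb,b^{-1}\cdot y)=\lambda(b)F(g,y)$ for all $b\in B$. It then defines a section, on each $Z_{\mathbf w}$, of the line bundle $\cL(\lambda)$ pulled back from $G\times^B\kk_{-\lambda}$. We say that $F$ \emph{extends} the polynomial $F(1,y)$. There are three basic examples.
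\begin{itemize}
\item Any coordinate $y_\vp$ extends with twist $0$, as $(g\cdot y)_\vp$.
\item For $\beta\in S$, the function $(g,y)\mapsto y_\beta$ has twist $-\beta$, by Proposition \ref{linear}.
\item The constant $1$ extends with any dominant twist $\lambda$, as a matrix coefficient $\langle\xi,gv_\lambda\rangle$ of a highest weight vector.
\end{itemize}
The next lemma serves only for the cases (D) and (E). Its hypothesis is of the kind that defines Mathieu's canonical splittings \cite[Chapter 4]{BK}.

\begin{lemma}\label{extend}
Let $q\in\kk[\fa]$ be homogeneous, with $q(t\cdot y)=\nu(t)q(y)$ for $t\in T$. Let $\lambda$ be a weight such that $q(u_\alpha(c)\cdot y)$ has degree at most $(\lambda,\alpha)$ in $c$, for every simple root $\alpha$. Then $q$ has an extension of twist $\lambda-\nu$ which is homogeneous in $y$.
\end{lemma}

\begin{proof}
On the big cell $U^-TU$ put $F(u^-tu,y)=\lambda(t)q(u\cdot y)$. This has twist $\lambda-\nu$. Fix a simple root $\alpha$, and let $R$ and $R^-$ be the unipotent radicals of its parabolic subgroup and of the opposite one. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the corresponding $\SL_2$ with $a\ne0$, and for $r\in R$, $r^-\in R^-$, we have
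$$F(r^-tgr,y)=\lambda(t)\,a^{(\lambda,\alpha)}\,q\big(u_\alpha(b/a)r\cdot y\big).$$
This is polynomial in $a$ and $b$. So $F$ has no pole along any component of the complement of the big cell, and is regular on $G\times\fa$.
\end{proof}

\begin{prop}\label{section}
There is a function $F$ of twist $\mu$, homogeneous of degree $|A'|$ in $y$, such that $\prod_{\vp\in A'}y_\vp^{p-1}$ has a nonzero coefficient in $F(1,y)^{p-1}$.
\end{prop}

\begin{proof}
If $\mu$ is dominant, the first and third examples extend the monomial $\prod_{\vp\in A'}y_\vp$ with twist $\mu$. By Corollary \ref{except}, two cases remain.

In case (D), for each simple root $\alpha$ there is at most one $\vp\in A'$ with $\vp-\alpha\in A$. So Lemma \ref{extend} applies to the same monomial, with $\lambda=\rho$.

In case (E), we write roots in the basis of simple roots. The set $A'$ consists of
$$\vp_1=1223221,\qquad\vp_2=1122211,\qquad\vp_3=1123211,\qquad\vp_4=1122221$$
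and of the eight roots $1112221$, $1123221$, $1223211$, $1123321$, $1223321$, $1224321$, $1234321$, $2234321$. Summing gives $\mu=\varpi_2+\varpi_4-2\varpi_7$.

The subgroup of type $E_6$ preserves the Cartan cubic $N=\sum\pm y_\vp y_{\vp'}y_{\vp''}$ on $\g(2)$, the sum being over the $45$ triples in $\Phi(2)$ with sum $h$ (see \cite{Lur}). The group $U_{\alpha_7}$ acts trivially on $\g(2)$. For $\psi\in\Phi(2)$, let $q_\psi$ be the restriction of $\partial N/\partial y_\psi$ to $\fa$. It has weight $h-\psi$. By the invariance of $N$ and \eqref{act}, it has degree at most $1$ along $U_\alpha$, and degree $0$ unless $(\psi,\alpha)=-1$. Take
$$\psi=0001111=-\varpi_2-\varpi_3+\varpi_4+\varpi_7,\qquad\psi'=0101111=\varpi_2-\varpi_3+\varpi_7.$$
Lemma \ref{extend}, with $\lambda=\varpi_2+\varpi_3$ and $\lambda=\varpi_3$, extends $q_\psi$ and $q_{\psi'}$ with twists $\varpi_4-\varpi_7$ and $\varpi_2-\varpi_7$. Let $F$ be the product of these two extensions and of the $(g\cdot y)_\vp$ for the eight roots above. It has twist $\mu$ and degree $12$.

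We have $\vp_1+\vp_2=h-\psi$ and $\vp_3+\vp_4=h-\psi'$. When all variables other than the four $y_{\vp_i}$ are set to zero, $q_\psi q_{\psi'}$ becomes $\pm y_{\vp_1}y_{\vp_2}y_{\vp_3}y_{\vp_4}$. The required coefficient is therefore $1$.
\end{proof}

\subsection{The splitting}

A Frobenius splitting of a variety $Z$ is an additive map $\Theta:\cO_Z\to\cO_Z$ with $\Theta(a^pb)=a\Theta(b)$ and $\Theta(1)=1$. It is compatible with a subvariety if it preserves its ideal sheaf.

For $Z$ smooth, the additive maps satisfying the first identity correspond to the sections of $\omega_Z^{1-p}$ \cite[\S1.3]{BK}. On an affine space with coordinates $z_i$, the section $a\,(dz)^{1-p}$ gives $b\mapsto\Tr(ab)$. Here $\Tr$ sends $c^p\prod z_i^{pn_i+p-1}$ to $c\prod z_i^{n_i}$ and kills all other monomials.

\begin{prop}\label{split}
For every word $\mathbf w$, there is a section $\tau$ of $\omega_{Z_{\mathbf w}}^{-1}$ such that $\tau^{p-1}$ splits $Z_{\mathbf w}$ compatibly with all the $D_j$. It vanishes on the $D_j$ and on the divisors $y_\beta=0$ for $\beta\in S$.
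\end{prop}

\begin{proof}
The anticanonical bundle of $\Sigma_{\mathbf w}$ is $\cL(\rho)$ twisted by the sum of the boundary divisors \cite[Proposition 2.2.2]{BK}. The determinant of the bundle with fibre $\fa$ is $\cL(-\sum_{\vp\in A}\vp)$. Thus
$$\omega_{Z_{\mathbf w}}^{-1}\simeq\cO(D_1+\cdots+D_m)\otimes\cL(\mu-h).$$
Let $\tau$ be the product of the equations of the $D_j$ and of $F_1=F\prod_{\beta\in S}y_\beta$, with $F$ as in Proposition \ref{section}.

Letting each $g_j$ run through the negative root subgroup of $P_j$ gives a chart $\kk^m\times\fa$, with coordinates $(t,y)$, in which $D_j=\{t_j=0\}$. Up to a nonzero scalar, the map attached to $\tau^{p-1}$ is
$$\Theta(b)=\Tr\big((t_1\cdots t_m)^{p-1}F_1^{p-1}\,b\big).$$
It preserves each ideal $(t_j)$, hence the ideal sheaf of each $D_j$. Since $F_1$ is homogeneous of degree $\dim\fa$ in $y$, the function $\Theta(1)$ does not depend on $y$. It therefore comes from the projective variety $\Sigma_{\mathbf w}$, and is constant. Its value at $t=0$ is the $p$-th root of the coefficient of $\prod_{\vp\in A}y_\vp^{p-1}$ in $F_1(1,y)^{p-1}$, which is nonzero. It remains to rescale $\tau$.
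\end{proof}

\section{Singularities of $B$-orbit closures}

The characteristic is again as in Theorem \ref{main}. We compute the cohomology of $\cO_{Z_{\mathbf w}}$ and conclude.

\subsection{Functions on the bundles}

\begin{thm}\label{surj}
For every word $\mathbf w$, the map $f^*:\kk[\g]\to\kk[Z_{\mathbf w}]$ is surjective, and $H^i(Z_{\mathbf w},\cO)=0$ for $i>0$.
\end{thm}

\begin{proof}
Assume first $p>0$. By Stein factorisation and Lemma \ref{conn}, the spectrum of $\kk[Z_{\mathbf w}]$ maps finitely and bijectively onto $f(Z_{\mathbf w})$. Some power of the Frobenius morphism factors through any such map \cite[Proposition 6.6]{Kol}. So every $a\in\kk[Z_{\mathbf w}]$ satisfies
\begin{equation}\label{power}
a^{p^n}=f^*b\qquad\text{for some }n\geq0\text{ and }b\in\kk[X].
\end{equation}

Let $\mathbf w_0$ be a reduced word for the longest element of $W$, and put $Z^+=Z_{\mathbf w_0\mathbf w}$. It contains $Z_{\mathbf w}$ and $Z_{\mathbf w_0}$. The latter is birational to $G\times^B\fa$, whose tangent space at $[1,e]$ maps onto $[\g,e]+\fa$. By Proposition \ref{Gorbit}, the morphism $Z^+\to X$ is therefore dominant and separable. Now \eqref{power}, applied to $Z^+$, shows that $\kk[Z^+]$ lies in $\kk(X)$ and is integral over $\kk[X]$. As $X$ is normal, $\kk[Z^+]=\kk[X]$.

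Let $\Theta$ be the splitting of $Z^+$ given by Proposition \ref{split}. It restricts to $Z_{\mathbf w}$, which is an intersection of divisors $D_j$. With $a$ and $b$ as in \eqref{power}, the function $\Theta^n(b)\in\kk[Z^+]=\kk[X]$ restricts to $\Theta^n(a^{p^n})=a$. This proves surjectivity.

For $p=0$, note that minimality of $S$ is a condition on roots, and that $Z_{\mathbf w}$ and $f$ are defined over $\mathbb Z$. In each degree, $f^*$ maps a symmetric power of $\g^*$ to the sections of a vector bundle on $\Sigma_{\mathbf w}$. Passing from characteristic $3$ to characteristic $0$ cannot lower the rank of this map. By semicontinuity, it cannot raise the dimension of the target. So $f^*$ remains surjective.

The vanishing follows by induction on $m$, the case $m=0$ being clear. Write $Z_{\mathbf w}=P_1\times^BZ'$. By the induction hypothesis, $H^i(Z_{\mathbf w},\cO)$ is the cohomology of the sheaf on $P_1/B\simeq\mathbb P^1$ associated with the $B$-module $\kk[Z']$. This sheaf is a quotient of the one associated with the $P_1$-module $\kk[\g]$, which is free. So it has no higher cohomology.
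\end{proof}

\subsection{Normality and rational resolutions}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{descent} and \ref{linear}, the closure $Y$ of $B\cdot x$ equals $P_1\cdots P_m\cdot\fa$. Delete each $P_j$ which stabilises $P_{j+1}\cdots P_m\cdot\fa$. Then $Z=Z_{\mathbf w}$ has the same dimension as $Y$. Since $Y$ is affine, Theorem \ref{surj} says that $f_*\cO_Z=\cO_Y$ and $R^if_*\cO_Z=0$ for $i>0$. Hence $f:Z\to Y$ is birational, and $Y$ is normal because $Z$ is smooth.

It remains to see that $R^if_*\omega_Z=0$ for $i>0$. For $p=0$ this is the Grauert--Riemenschneider theorem. For $p>0$ we use its analogue \cite[Theorem 1.2]{MvdK}: the vanishing holds for a proper birational morphism whose smooth source is split by $\tau^{p-1}$, with $\tau$ an anticanonical section vanishing on the exceptional locus.

Take $\tau$ from Proposition \ref{split}, and let $s_j$ be the simple reflection of $P_j$. Where $\tau$ does not vanish we have $g_j\in Bs_jB$ for all $j$, and $y\in B\cdot e$ by Proposition \ref{linear}(1). Each remaining $P_j$ raises the dimension, so every step is in case (2) of Corollary \ref{move}. Such a point is therefore mapped into $B\cdot e_{s_1\cdots s_mS}$, the dense orbit of $Y$. The morphism $f$ is birational and $B$-equivariant, so it is an isomorphism over this orbit. Thus $\tau$ vanishes on the exceptional locus.
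\end{proof}

\end{document}
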